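# A short proof of the Olshanskii–Sapir area bound for $(p,q)$-maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olshanskii and Sapir proved that a non-positively curved $(p,q)$-map of perimeter $n$ with no simple flat submap of radius greater than $r$ has area $O((r+1)n)$. We give a short self-contained proof, with smaller constants. It rests on a single inequality, which follows from Euler's formula and a count of degrees.

## 1. Introduction

We use the definitions of [OS]. A *map* $M$ is a finite, connected, simply connected 2-complex embedded in the plane. Loops, multiple edges and cut vertices are allowed. The *area* of $M$ is its number of faces, and its *perimeter* is the length of its boundary path. The *degree* $d(f)$ of a face is the length of its boundary path. The degree $d(v)$ of a vertex is the number of edge ends at $v$. A vertex is *exterior* if it lies on $\partial M$, and a face is *exterior* if it shares an edge with $\partial M$. All other vertices and faces are *interior*.

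Throughout, $p$ and $q$ are positive integers with $\frac1p+\frac1q=\frac12$, so $(p,q)$ is $(3,6)$, $(4,4)$ or $(6,3)$. In a *$(p,q)$-map*, interior faces have degree at least $p$ and interior vertices have degree at least $q$. A *simple submap* is the subcomplex bounded by a simple closed path. It is *flat* if all its faces have degree $p$ and all its interior vertices have degree $q$. Its *radius* is the largest distance from one of its vertices to its boundary.

### Previous results

Ivanov and Schupp [IS] proved that if the flat submaps of a $(p,q)$-map of perimeter $n$ have radius at most $r$, then its area is linear in $n$. Their coefficient is exponential in $r$. The main theorem of Olshanskii and Sapir [OS, Theorem 2.1] makes the coefficient linear: if there is no simple flat submap of radius greater than $r$, then

$$\operatorname{Area}(M)\le C(r+p)\,n,\qquad C=\tfrac32(p-1)(q+1). \tag{1}$$

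Theirs is the only earlier proof of (1) that I know. It first modifies the map to bound all degrees, and it uses eight lemmas. The central one, the "contraction lemma", is proved by a seven-step induction on a lexicographically ordered type. That induction involves several surgeries on the map and ends with a separate computation for each pair $(p,q)$.

### What is new

We give a much shorter proof of a slightly stronger statement.

**Theorem.** *Let $r\ge0$, and let $M$ be a $(p,q)$-map of perimeter $n$ with no simple flat submap of radius greater than $r$. Then*

$$\operatorname{Area}(M)\le c\,(r+2)\,n+n,\qquad c=\frac{5q(p-1)}{p}.$$

This implies (1) in all three cases:

| $(p,q)$ | bound (1) | bound proved here |
|---|---|---|
| $(3,6)$ | $(21r+63)\,n$ | $(20r+41)\,n$ |
| $(4,4)$ | $(22.5r+90)\,n$ | $(15r+31)\,n$ |
| $(6,3)$ | $(30r+180)\,n$ | $(12.5r+26)\,n$ |

We keep the overall plan of [OS]: join the non-flat vertices and faces to the boundary at total cost $O(n)$, then count what remains layer by layer. The simplification is to define the layers by distance in the vertex–face incidence graph and to measure each layer by its number of edges. The contraction inequality then becomes self-dual and has a direct proof, which never examines the shape of a layer. Two applications of it give the theorem. The map is never modified or cut, there is no induction on maps, and the three pairs $(p,q)$ are treated together.

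Counting layers with Euler's formula goes back to Lyndon's area theorem [LS, Chapter V]; see [ABH] for a sharp version for triangulations. Alternating between a plane graph and its dual is also used in [HJL], to compute isoperimetric constants of regular tessellations. We use no result from any of these works. We need only Euler's formula, planar duality and the Jordan curve theorem.

## 2. The layer inequality

We may assume that $M$ has an edge. Let $G$ be its 1-skeleton, drawn on the sphere. The faces of $G$ are the faces of $M$ together with the outer face $\Omega$.

A *node* is a vertex or a face of $G$. Every edge has two *ends* (vertices) and two *sides* (faces), always counted with multiplicity. The degree of a node is the number of times it occurs as an end or a side. The *excess* of a face $f$ or a vertex $v$ is

$$\kappa(f)=\frac{d(f)}p-1,\qquad \kappa(v)=\frac{d(v)}q-1.$$

The *incidence graph* $I$ is the graph on the nodes in which each face is joined to the vertices on its boundary. It is connected and bipartite. Each end of an edge of $G$ is adjacent in $I$ to each side of that edge.

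For a set $Z$ of faces, let $K(Z)$ be the union of their closures. Call $Z$ a *base* if $Z$ contains $\Omega$ and all faces of degree less than $p$, and $K(Z)$ is connected. Given a base $Z$, the *height* $h(x)$ of a node $x$ is its distance from $Z$ in $I$. Heights have three immediate properties.

* **(H1)** Faces have even height, vertices have odd height, and the heights of adjacent nodes of $I$ differ by exactly $1$. In particular, the heights of the ends and sides of an edge differ from one another by at most $2$.
* **(H2)** For each $j\ge1$, the nodes of height at most $j$ span a connected subgraph of $I$. For $j=1$ this holds because $K(Z)$ is connected. It follows for larger $j$ because every node is joined to $Z$ by a path of decreasing height.
* **(H3)** If $h(x)\ge2$, then $\kappa(x)\ge0$, since $x$ is an interior vertex or a face outside $Z$.

The *height of an edge* is the least height of its ends and sides. Let $m_i$ be the number of edges of height $i$, and put

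$$\lambda_i=\lambda_i(Z)=\begin{cases}m_i/p,& i\text{ even},\\ m_i/q,& i\text{ odd}.\end{cases}$$

Thus $p\lambda_0$ is the number of edges of $K(Z)$.

**Lemma.** *For every base and every $i\ge0$,*

$$\lambda_i-\lambda_{i+1}\ \ge\sum_{h(x)\ge i+2}\kappa(x).$$

*Proof.* Suppose first that $i$ is even. Let $F$ and $V$ be the sets of faces and of vertices of height at least $i+2$. Let $e$ be the number of edges of height at least $i+1$. By (H1):

* an edge of height less than $i$ has no end in $V$ and no side in $F$;
* an edge of height $i$ has a side of height $i$, so it has no end in $V$ and at most one side in $F$;
* an edge of height $i+1$ has an end of height $i+1$, so it has at most one end in $V$.

Counting sides and ends therefore gives

$$\sum_{f\in F}d(f)\le 2e+m_i,\qquad \sum_{v\in V}d(v)\le 2e-m_{i+1}. \tag{2}$$

Delete from $G$ the vertices in $V$ and the $e$ edges of height at least $i+1$. By the list above, what remains is a subgraph $H$. A face of $G$ outside $F$ has height at most $i$, so its whole boundary lies in $H$, and it is still a face of $H$. Since face boundaries are connected, (H2) with $j=i+1$ shows that $H$ is connected. By Euler's formula for $G$ and for $H$, the graph $H$ has exactly $e-|V|$ fewer faces than $G$. All faces outside $F$ have survived, so

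$$e\le |V|+|F|. \tag{3}$$

From (2), (3) and $\frac2p+\frac2q=1$ we obtain

$$\sum_{x\in F\cup V}\kappa(x)\ \le\ \frac{2e+m_i}{p}+\frac{2e-m_{i+1}}{q}-e\ =\ \frac{m_i}p-\frac{m_{i+1}}q\ =\ \lambda_i-\lambda_{i+1}.$$

This argument used only three facts about heights: adjacent nodes differ in height by $1$, (H2) holds, and the heights of faces have the parity of $i$. For odd $i$ it therefore applies word for word to the dual graph of $G$, with the same heights and with $p$ and $q$ interchanged. ∎

By (H3), all terms of the sum in the Lemma are non-negative. Hence

$$\lambda_0\ge\lambda_1\ge\lambda_2\ge\cdots. \tag{4}$$

Now add the inequalities of the Lemma over all $i\ge0$. The left side telescopes, and a node $x$ of height at least $2$ is counted $h(x)-1$ times. Hence

$$\sum_{h(x)\ge2}\bigl(h(x)-1\bigr)\,\kappa(x)\ \le\ \lambda_0. \tag{5}$$

## 3. Proof of the Theorem

Radii are integers, so we may assume that $r$ is an integer. Put $L=(p-1)n/p$.

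### Step 1. A small base that meets everything non-flat

We construct a base $Z$ such that

$$\lambda_0(Z)\le5L,\quad\text{and } K(Z)\text{ meets every vertex and every closed face of non-zero excess.} \tag{6}$$

Let $Z_0$ consist of $\Omega$ and the faces of $M$ of degree less than $p$. Each of the latter shares an edge with $\partial M$, so $Z_0$ is a base. There are at most $n$ such faces, and each has at most $p-2$ edges outside $\partial M$. So $K(Z_0)$ has at most $(p-1)n$ edges, that is, $\lambda_0(Z_0)\le L$.

Let $h_0$ be the height with respect to $Z_0$, and let $S$ be the set of nodes $x$ with $h_0(x)\ge2$ and $\kappa(x)\ne0$. By (H3), and since $p,q\le 6$, every $x\in S$ has $\kappa(x)\ge\frac16$. So (5) gives

$$\sum_{x\in S}\kappa(x)\le L,\qquad \sum_{x\in S}\bigl(h_0(x)-1\bigr)\le6L. \tag{7}$$

For each $x\in S$, choose a shortest path in $I$ from $Z_0$ to $x$. Let $P$ be the set of faces that occur as intermediate nodes of these paths, and put $Z=Z_0\cup P$. Successive faces on a path share a vertex, so $Z$ is a base.

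The path to $x$ has $h_0(x)-1$ intermediate nodes. They alternate between vertices and faces, starting with a vertex, so at most half of them are faces. By (7), $|P|\le3L$. A face in $P$ either has excess $0$ or belongs to $S$. Using (7) again,

$$\lambda_0(Z)\ \le\ \lambda_0(Z_0)+\sum_{f\in P}\frac{d(f)}p\ =\ \lambda_0(Z_0)+|P|+\sum_{f\in P}\kappa(f)\ \le\ L+3L+L.$$

Finally, let $x$ be a node of non-zero excess. If $h_0(x)\le1$, then $x$ lies in $K(Z_0)$. Otherwise $x\in S$. The last face before $x$ on its chosen path then belongs to $Z$, and this face either has $x$ as a vertex or shares a vertex with $x$. This proves (6).

From now on, heights and the numbers $\lambda_i$ refer to $Z$.

### Step 2. Every vertex has height at most $2r+3$

Let $o$ be a vertex. Its height is odd, so we may assume $h(o)\ge5$. Colour a face black if its height is at least $4$, and white otherwise. Then $\Omega$ is white and all faces at $o$ are black.

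Consider the edges with one black side and one white side. Their ends have height exactly $3$, by (H1). Around any vertex the colour changes an even number of times, so these edges form a graph with all degrees even. This graph is therefore an edge-disjoint union of simple cycles. A curve in general position from $o$ to a point of $\Omega$ starts in black and ends in white. It therefore crosses one of these cycles, say $\gamma$, an odd number of times. So $\gamma$ separates $o$ from $\Omega$, and bounds a simple submap $D$ containing $o$.

The subcomplex $K(Z)$ is disjoint from $\gamma$, because its vertices have height $1$. It is connected and contains $\Omega$, so it is disjoint from $D$. By (6), $D$ is flat. Hence $D$ has radius at most $r$, and $o$ is joined to a vertex of $\gamma$ by a path of at most $r$ edges of $G$. Along each edge the height changes by at most $2$. Thus $h(o)\le2r+3$.

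### Step 3. Counting

By Step 2, every edge has height at most $2r+3$. By (4) and (6), the number $E$ of edges of $G$ satisfies

$$E=\sum_{j=0}^{r+1}\bigl(p\lambda_{2j}+q\lambda_{2j+1}\bigr)\ \le\ 5L\,(p+q)(r+2).$$

The degrees of the faces of $M$ add up to at most $2E$, and all but at most $n$ of these faces have degree at least $p$. Since $2(p+q)=pq$,

$$\operatorname{Area}(M)\ \le\ \frac{2E}{p}+n\ \le\ 5qL\,(r+2)+n\ =\ c\,(r+2)\,n+n. \qquad ∎$$
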